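\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{trithm}{Triangle Theorem}
\newtheorem*{cornonr}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{exanonr}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mass}[1]{\lVert #1\rVert}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\car}{car}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Lattice polytopes with $h^*$-trinomials]
{Lattice polytopes with $h^*$-trinomials, lattice triangles and coding theory}
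\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52B20; Secondary 94B05, 11B68}

\begin{abstract}
We study lattice polytopes with $h^*$-polynomial $1+at^k+bt^l$ in the range
$l\ge 2k$. The case $b=0$ is due to Batyrev and Hofscheier. For $l>2k$ we
classify these polytopes completely. For $l=2k\ge4$ they are simplices, and we
classify the subgroup of the associated abelian group generated by the elements
of age $k$: it is the $k$-fold replication of the group of a simplex of degree
two, or it belongs to one of four explicit families. The whole group is then
recovered from a linear system. The main tool is a rigidity theorem for lattice
triangles. As a consequence, Scott's inequality $\vol\le 4(b+1)$ holds for
$l=2k$, $b\ge2$ and every $k$. This bound is optimal and answers a question of
Tsuchiya.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Delta$ be a $d$-dimensional polytope with vertices in a lattice
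$M\cong\Z^d$. Its \emph{$h^*$-polynomial} is defined by
\[
1+\sum_{j\ge1}|j\Delta\cap M|\,t^j=\frac{h^*_\Delta(t)}{(1-t)^{d+1}} .
\]
The coefficients are nonnegative integers, their sum is the normalized volume
$\vol(\Delta)$, and $h_1^*=|\Delta\cap M|-d-1$. A lattice pyramid has the same
$h^*$-polynomial as its base, so we always assume that $\Delta$ is not a lattice
pyramid.

Batyrev and Hofscheier \cite{BH10,BH13}, after Batyrev and Nill \cite{BN07},
classified the polytopes whose $h^*$-polynomial is a binomial. This paper treats
the \emph{$h^*$-trinomials}
\[
h^*_\Delta=1+at^k+bt^l,\qquad a,b\ge1,\quad 1\le k<l,
\]
in the range $l\ge2k$. The palindromic case $l=2k$, $b=1$, $k\ge2$ was classified
by Higashitani, Nill and Tsuchiya \cite{HNT21}, who conjectured that
$\vol(\Delta)\le4k(b+1)$ for $l=2k$ and $b\ge2$. Tsuchiya \cite{Tsu26} recently
proved this conjecture. For $k\ge2$ he also obtained the bound $(8b^2)^b$, and
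bounds linear in $b$ in two structural cases. He asked whether a bound linear in
$b$ holds uniformly in $k$.

If $k\ge2$, then $\Delta$ is a simplex. As in \cite{BH13}, we encode a simplex
with vertices $v_1,\dots,v_n$, where $n=d+1$, by the finite group
\[
\Lambda_\Delta=\Bigl\{x\in(\R/\Z)^n:\ \sum_i x_i(v_i,1)\in M\oplus\Z\Bigr\}.
\]
The coordinates $x_i$ are always taken in $[0,1)$, and $\alpha(x)=\sum_ix_i$ is
the \emph{age} of $x$. One has $h^*_\Delta=\sum_{x\in\Lambda_\Delta}t^{\alpha(x)}$.
The groups that arise are the finite subgroups of $(\R/\Z)^n$ with integral ages
and with no identically vanishing coordinate. We call them \emph{admissible}.
Isomorphism classes of simplices correspond to admissible groups up to
permutation of the coordinates.

The coordinates of an admissible group $\Lambda$ are elements of
$\widehat\Lambda=\Hom(\Lambda,\R/\Z)$, which we call its \emph{columns}. A
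subgroup becomes admissible when its zero columns are deleted. The
\emph{$k$-fold replication} of $\Lambda$ repeats every column $k$ times. The
\emph{join} of two groups is their product on disjoint sets of coordinates. A
group has \emph{constant age} $k$ if all its nonzero elements have age $k$. An
\emph{exchange} replaces two opposite columns $\chi,-\chi$ by $u\chi,-u\chi$,
where $u$ is prime to the order of $\chi$. It does not change any age.

\begin{mainthm}[Case $l>2k$]
The admissible groups $\Lambda$ whose nonzero ages are $k$ and $l$ are obtained
as follows. Take a finite abelian group $\Lambda$ and a subgroup
$0\ne\Lambda'\ne\Lambda$ from the list below. Put $X=\widehat\Lambda$ and
$Y=\Lambda'^\perp$. For every nonzero cyclic subgroup $C\subseteq X$ choose $n_C$
generators of $C$ as columns, in opposite pairs if $|C|>2$. All numbers $n_C$ not
listed are zero.
\begin{enumerate}[\rm(I)]
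\item $\Lambda$ is cyclic, $n_X=2k$ and $n_Y=2(l-k)$.
\item $\Lambda=\F_p^r\times\Z/q$ and $\Lambda'=\F_p^r$, where $r\ge2$,
$p\nmid q$ and $p^{r-1}\mid k$. Here $n_C=2k/p^{r-1}$ for $|C|=pq$, and
$n_Y=2l-2k(p^r-1)/(p^r-p^{r-1})$.
\item $\Lambda$ is a $p$-group of rank $r\ge2$ with $p\Lambda\subseteq\Lambda'$
and $p\Lambda'=0$, and
\[
n_C=\frac{2|C|}{|\Lambda|}\cdot
\begin{cases}
k & C\not\subseteq Y,\\
k+(l-k)|\Lambda'| & C\subseteq Y,\ C\not\subseteq pX,\\
k+(l-k)|\Lambda'|-kp^{r-1} & C\subseteq pX.
\end{cases}
\]
These numbers must be nonnegative integers, and even if $|C|>2$.
\end{enumerate}
The elements of age $k$ are the nonzero elements of $\Lambda'$.
\end{mainthm}

For $k=1$ there are also polytopes that are not simplices. They are listed in
Theorem~\ref{thm:k1}, which completes the classification for $l>2k$.
Proposition~\ref{prop:chain} treats simplices whose $h^*$-polynomial has any
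number of terms, provided each exponent exceeds twice the previous one. The main
theorem of \cite{BH13} corresponds to the case of one nonconstant term.

\begin{exanonr}
Take $\Lambda=\Z/4\times\Z/2$, $\Lambda'=2\Lambda$, $k=2$ and $l=5$ in (III). The
two cyclic subgroups of order $4$ get $2$ columns each, and the three of order
$2$ get $4$, $4$ and $2$ columns. The result is a $13$-dimensional simplex with
$h^*=1+t^2+6t^5$.
\end{exanonr}

For $l=2k$ the elements of age $k$ no longer form a subgroup together with $0$,
and every lattice simplex of degree two gives an example by replication. Our
second theorem determines what else can happen.

\begin{mainthm}[Case $l=2k$]
Let $\Lambda$ be an admissible group whose nonzero ages are $k$ and $2k$, and let
$\Lambda'$ be the subgroup generated by the elements of age $k$. Then $\Lambda'$
has constant age $k$, or it is one of the following groups.
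\begin{enumerate}[\rm(1)]
\item The $k$-fold replication of the group of a lattice simplex of degree two.
\item The join of two nonzero groups of constant age $k$.
\item $\F_p^r$ with $p\in\{2,3\}$. The columns are all characters taking the value
$(p-1)/p$ at a fixed element $z\ne0$. Each occurs $k/2^{r-3}$ times if $p=2$, and
$k/3^{r-2}$ times if $p=3$.
\item $\Gamma\times\F_2^r$ with $r\ge2$ and $2^{r-1}\mid k$. Here $\Gamma$ is
generated by $\frac1N(1,1,N-2)$ with $N\ge3$, or by $\frac14(1,1,2,0)$ and
$\frac14(1,1,0,2)$. Write $\chi,\chi,\psi_1,\dots$ for the columns of $\Gamma$,
and let $v$ run through the characters of $\F_2^r$. The columns are all $\chi+v$
and all $v\ne0$, each $k/2^{r-1}$ times, and the $\psi_j$, each $k$ times.
\end{enumerate}
Conversely, the groups {\rm(1)--(4)} have nonzero ages $k$ and $2k$.

If $\Lambda\ne\Lambda'$, then $n\ge4k$. The quotient $\Lambda/\Lambda'$ is cyclic
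for $n=4k$ and elementary abelian for $n>4k$. The columns of $\Lambda$ are
determined up to exchanges by $\Lambda'$ and the abstract extension
$\Lambda'\subset\Lambda$, and the test of Remark~\ref{rem:test} decides which
extensions occur.
\end{mainthm}

Family (3) is the one found in \cite{HNT21}. Family (4) mixes a lattice triangle
or tetrahedron with binary codes. The theorem resembles the classification by
Kiermaier and Kurz \cite{KK20} of divisible codes spanned by words whose weight
equals the divisor.

\begin{exanonr}
For $k=r=2$ and $N=3$, family (4) gives the group generated by
\[
\tfrac13(1,1,1,1,0,0,0,1,1),\quad \tfrac12(0,1,0,1,1,0,1,0,0),\quad
\tfrac12(0,0,1,1,0,1,1,0,0).
\]
The corresponding $8$-dimensional simplex has $h^*=1+4t^2+7t^4$.
\end{exanonr}

\begin{cornonr}
If $h^*_\Delta=1+at^k+bt^{2k}$ with $b\ge2$, then $\vol(\Delta)\le4(b+1)$. The
bound is attained for all $k$ and $b$. For $k\ge2$ it is attained only by
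replications of simplices of degree two.
\end{cornonr}

The classification for $l=2k$ rests on the following rigidity statement.

\begin{trithm}
Let $\Lambda$ be an admissible group with ages in $\{0,k,2k\}$. If
$\alpha(x)=k$ and $\alpha(-x)=2k$, then the nonzero coordinates of $x$ are $k$
copies of three numbers. Thus $\gen x$ is the $k$-fold replication of the group
of a lattice triangle.
\end{trithm}

We do not enumerate the polytopes of degree two, which include all lattice
polygons with interior lattice points. For $l=2k$ the proper extensions of
$\Lambda'$ are described by a test rather than a list. We do not treat $l<2k$,
and the next example shows that no comparable list can cover that range.

\begin{exanonr}
Let $r\ge2$, $l=4^r$ and $k=4^r-2^r$, and let $S$ be any set of nonzero elements
of $\F_2^r$. Take each nonzero linear form $v$ as a column
$4\bigl(2^r+\sum_{x\in S}(-1)^{v(x)}\bigr)$ times. By Fourier inversion, the age
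is $k$ on $S$ and $l$ on all other nonzero elements. So the set of elements of
age $k$ is arbitrary, and the volume is not bounded in terms of $b$.
\end{exanonr}

Section~\ref{sec:known} collects the results we quote. Section~\ref{sec:age}
explains how the age function determines the columns, and Section~\ref{sec:gap}
settles the case $l>2k$. Section~\ref{sec:const} studies subgroups of constant
age for $l=2k$, and Section~\ref{sec:proof} proves the Main Theorem in that case
together with the Corollary. The Triangle Theorem is proved last, in
Section~\ref{sec:triangle}.

\section{The binomial case and the case of small degree}\label{sec:known}

The next theorem is due to \cite{BN07} for $k=1$ and to \cite{BH10,BH13} for
$k\ge2$.

\begin{thm}\label{thm:BH}
Let $\Lambda\ne0$ be admissible of constant age $k$. Then the columns of order
greater than $2$ come in opposite pairs, and one of the following holds.
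\begin{enumerate}[\rm(1)]
\item $\Lambda$ is cyclic, $n=2k$, and every column is injective.
\item $\Lambda\cong\F_p^r$ with $r\ge2$, and every line in $\widehat\Lambda$
contains exactly $2k/p^{r-1}$ columns.
\end{enumerate}
\end{thm}

We also use the following facts.
\begin{itemize}
\item In an $r$-dimensional binary code of constant weight $w$, every nonzero
linear form occurs exactly $w/2^{r-1}$ times as a column \cite{Bon84}.
\item If $h^*_\Delta=1+at+bt^2$ with $b\ge2$, then $a\le3b+3$ \cite{Tre10}.
\item A polytope of degree at most one that is not a simplex is a \emph{Lawrence
prism}, that is, a Cayley polytope of intervals $[0,h_i]\subset\R$ \cite{BN07}.
\item If $\Pi\subseteq\Delta$ are lattice polytopes, then $h^*_\Pi\le h^*_\Delta$
coefficientwise \cite{Sta93}.
\item Replacing $M$ by the affine lattice spanned by $\Delta\cap M$ increases no
coefficient of $h^*_\Delta$, and the new $h^*$-vector has no internal zeros
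\cite{HKN18}.
\end{itemize}

\section{The age function of a finite abelian group}\label{sec:age}

Let $G$ be a finite abelian group and $m\colon\widehat G\to\Q$ a function. For
$\chi\in\widehat G$ and a nonzero cyclic subgroup $C\subseteq\widehat G$ put
\[
\alpha_m(x)=\sum_\chi m(\chi)\{\chi(x)\},\qquad D_\chi(m)=m(\chi)-m(-\chi),
\qquad n_C(m)=\sum_{\gen\chi=C}m(\chi),
\]
where $\{\cdot\}$ is the fractional part. The following form of the Terminal
Lemma \cite{Rei87} for arbitrary finite abelian groups is due to Celaya
\cite{Cel15}. We include a short proof.

\begin{thm}\label{thm:terminal}
One has $\alpha_m=0$ if and only if all $D_\chi(m)$ and all $n_C(m)$ vanish.
\end{thm}

\begin{proof}
Let $B_1$ be the first periodic Bernoulli function, with $B_1(0)=0$. Then
\begin{equation}\label{eq:evenodd}
2\alpha_m(x)=\sum_Cn_C(m)\bigl(1-\one_{C^\perp}(x)\bigr)
+\sum_\chi D_\chi(m)B_1(\chi(x)).
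\end{equation}
This proves one direction. Now let $\alpha_m=0$. The first sum is even in $x$ and
the second is odd, so both vanish. Write $\mathbf e(s)=e^{2\pi is}$. For $\chi$
of order $N$ we have
\[
\one_{C^\perp}=\frac1{|C|}\sum_{\psi\in C}\mathbf e(\psi),\qquad
B_1(\chi)=\frac{i}{2N}\sum_{u=1}^{N-1}\cot\frac{\pi u}{N}\,\mathbf e(u\chi).
\]
If $C$ were maximal with $n_C(m)\ne0$, the first sum would have a nonzero Fourier
coefficient at a generator of $C$. So all $n_C(m)$ vanish.

Suppose that $\gen\chi$ is maximal with $D_\chi(m)\ne0$. The Fourier coefficients
of the second sum at the generators $v\chi$ give
\[
\sum_{u\in(\Z/N)^*}D_{u^{-1}v\chi}(m)\cot\frac{\pi u}N=0
\qquad\text{for all }v\in(\Z/N)^*.
\]
For every odd Dirichlet character $\xi$ modulo $N$ one has
$\sum_u\xi(u)\cot(\pi u/N)=\frac{2N}{\pi}L(1,\xi)\ne0$. Hence the odd function
$v\mapsto D_{v\chi}(m)$ is zero, a contradiction.
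\end{proof}

\begin{cor}\label{cor:unique}\
\begin{enumerate}[\rm(a)]
\item Two lists of nonzero characters of $G$ with the same age function differ by
exchanges. They coincide if one of them contains no opposite pair of order
greater than $2$.
\item If $\alpha(x)=\alpha(-x)$ for all $x$, the columns of order greater than $2$
come in opposite pairs.
\item For rational $m$, the function $\alpha_m$ is the age function of a list of
characters if and only if all $D_\chi(m)$ are integers and every number
\[
n_C(m)-\tfrac12\sum_{\gen\chi=C}|D_\chi(m)|
\]
is a nonnegative integer, which is even if $|C|>2$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{thm:terminal}, the age function determines the numbers $D_\chi$
and $n_C$, and conversely. The $D_\chi$ describe the columns that remain when all
opposite pairs of order greater than $2$ are removed. For $|C|>2$, the number
in (c) counts the removed generators of $C$. This gives (a) and (c). For (b),
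apply the theorem to $\chi\mapsto D_\chi(m)$.
\end{proof}

\begin{prop}\label{prop:quotient}
Let $\Lambda$ be admissible, and let $\Lambda'$ be a proper subgroup such that all
elements outside $\Lambda'$ have age $l$. Then $n\ge2l$. The group
$\Lambda/\Lambda'$ is cyclic if $n=2l$ and elementary abelian if $n>2l$.
\end{prop}

\begin{proof}
Every $x\notin\Lambda'$ has $\alpha(x)+\alpha(-x)=2l$ nonzero coordinates. If
$n=2l$, the kernel of any column lies in $\Lambda'$, so the quotient is cyclic.

Let $n>2l$ and $x\notin\Lambda'$. Some column $\chi$ vanishes at $x$. Choose $y$
such that $\chi(y)$ has prime order $p$. For $w=y$ and for $w=x+y$, the element
$pw$ has smaller support than $w$, which forces $pw\in\Lambda'$. Hence
$px\in\Lambda'$. An abelian group whose nonzero elements all have prime order is
elementary abelian.
\end{proof}

\begin{rem}\label{rem:test}
Given an admissible group $\Lambda'$ and an abstract extension
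$\Lambda\supset\Lambda'$, extend the age function of $\Lambda'$ by the constant
$l$. This function can be written explicitly as $\alpha_m$ with $m$ rational.
Corollary~\ref{cor:unique}(c) then decides whether it is an age function, and the
numbers $D_\chi(m)$ and $n_C(m)$ give the columns up to exchanges.

To find $m$, it suffices to extend a function $\alpha_{m'}$ across a step
$G'\subset G$ of prime index $p$. Write functions on characters as formal sums.
Put $\beta=\sum_{j\ge0}p^{-j}\sum_\chi m'(\chi)[p^j\chi]$, which is rational, and
\[
m=\frac1p\sum_{\chi\in\widehat{G'}}\beta(\chi)
\Bigl(\sum_{\tilde\chi|_{G'}=\chi}[\tilde\chi]-[x\mapsto\chi(px)]\Bigr)
+c\sum_{\eta\in G'^\perp}[\eta].
\]
Then $\alpha_m=\alpha_{m'}$ on $G'$. For $x\notin G'$ we have
$\sum_{\tilde\chi}\{\tilde\chi(x)\}=\{\chi(px)\}+\frac{p-1}2$. So outside $G'$ the
function $\alpha_m$ is the constant
$\frac{p-1}2\bigl(c+\frac1p\sum_\chi\beta(\chi)\bigr)$, and we choose $c$ to make
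this equal to $l$.
\end{rem}

\section{The case $l>2k$}\label{sec:gap}

For a finite abelian group $Z$ and a cyclic group $C$ put
\[
\nu_Z(C)=\sum_{C\subseteq D\subseteq Z,\ D\text{ cyclic}}\mu(|D/C|),
\]
where $\mu$ is the M\"obius function. The sum is empty if $C\not\subseteq Z$.

\begin{prop}\label{prop:chain}
Let $0=k_0<k_1<\dots<k_s$ with $k_{j+1}>2k_j$. The admissible groups whose nonzero
ages are $k_1,\dots,k_s$ are obtained as follows. Take a chain of finite abelian
groups $0=\Lambda_0\subsetneq\dots\subsetneq\Lambda_s=\Lambda$ such that, for all
nonzero cyclic $C\subseteq\widehat\Lambda$, the numbers
\[
n_C=2|C|\sum_{j=0}^{s-1}\frac{k_{j+1}-k_j}{[\Lambda:\Lambda_j]}\,
\nu_{\Lambda_j^\perp}(C)
\]
are nonnegative integers, even if $|C|>2$. Then choose $n_C$ generators of each
$C$ as columns, in opposite pairs if $|C|>2$.
\end{prop}

\begin{proof}
The age is subadditive, so the elements of age at most $k_j$ form a subgroup
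$\Lambda_j$; this observation is due to Higashitani \cite{Hig18}. Hence
$\alpha(x)=\alpha(-x)$, and the columns are paired by
Corollary~\ref{cor:unique}(b). By \eqref{eq:evenodd}, a paired list has the
required age function if and only if
\[
\sum_Cn_C(1-\one_{C^\perp})=2\sum_j(k_{j+1}-k_j)(1-\one_{\Lambda_j}).
\]
Both sides vanish at $0$, so it suffices to compare Fourier coefficients at each
$\psi\ne0$. This gives
\[
\sum_{C\ni\psi}\frac{n_C}{|C|}
=2\sum_{j:\ \psi\in\Lambda_j^\perp}\frac{k_{j+1}-k_j}{[\Lambda:\Lambda_j]} .
\]
M\"obius inversion on the poset of cyclic subgroups yields the formula.
\end{proof}

\begin{proof}[Proof of the Main Theorem for $l>2k$]
With $s=2$, Proposition~\ref{prop:chain} reads
\begin{equation}\label{eq:nC}
n_C=\frac{2|C|}{|\Lambda|}\bigl(k\,\nu_X(C)+(l-k)|\Lambda'|\,\nu_Y(C)\bigr).
\end{equation}
The function $\nu$ is multiplicative over Sylow subgroups, and $\nu_0(0)=1$. Let
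$Z$ be a $p$-group of rank $r\ge1$ and $C\subseteq Z$. Counting the cyclic groups
that contain $C$ with index $p$ gives
\begin{equation}\label{eq:nu}
\nu_Z(C)=\begin{cases}
1& C\not\subseteq pZ,\\
1-p^{r-1}& 0\ne C\subseteq pZ,\\
1-(p^r-1)/(p-1)& C=0.
\end{cases}
\end{equation}
If $X$ is cyclic, we obtain (I).

Otherwise write $X=X_p\oplus X'$, where the Sylow subgroup $X_p$ is not cyclic.
Consider the nonzero cyclic $C$ with $C_p\subseteq pX_p$ and with
$C_\ell\not\subseteq\ell X_\ell$ for all primes $\ell$ dividing $|X'|$. They have
$\nu_X(C)<0$, so \eqref{eq:nC} forces $\nu_Y(C)>0$, and in particular
$C\subseteq Y$. These subgroups generate $pX_p\oplus X'$, which therefore lies in
$Y$. If a second Sylow subgroup were not cyclic, the same argument would give
$X_p\subseteq Y$ and so $Y=X$. This is impossible, hence $X'$ is cyclic.

If $X'\ne0$, the choice $C=X'$ gives $\nu_{Y_p}(0)>0$. So $Y_p=0$ and $pX_p=0$,
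and we are in case (II). If $X'=0$, a nonzero cyclic subgroup of $pY$ would have
$\nu_Y(C)\le0$. So $pY=0$ and $pX\subseteq Y$, which is dual to the condition
in~(III).

The values of $n_C$ follow from \eqref{eq:nC} and \eqref{eq:nu}. In case (II) we
have $n_Y>0$ because $l>2k$, and the integrality and parity conditions amount to
$p^{r-1}\mid k$.
\end{proof}

\begin{thm}\label{thm:k1}
Let $l\ge3$. The polytopes with $h^*$-trinomial $1+at+bt^l$ that are not
simplices are exactly the Cayley polytopes of segments
\[
[0,h_1e_1],\dots,[0,h_me_1],[0,e_2],\dots,[0,e_l]\subset\R^l
\]
with respect to the lattice $\Z^l+\Z\cdot\frac1N(1,u_2,\dots,u_l)$. Here
$m,N\ge2$, the $h_i$ are positive integers, the $u_j$ are prime to $N$, and
$a+1=\sum_ih_i$, $b=(N-1)(a+1)$.
\end{thm}

\begin{proof}
In such a Cayley polytope, the fibre of the cone over integral Cayley coordinates
$(c_1,\dots,c_m,c'_2,\dots,c'_l)$ is a box. It contains
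$(1+\sum c_ih_i)\prod(1+c_j')$ points of $\Z^l$ and $(\sum c_ih_i)\prod c'_j$
points of every other coset. Summation gives the stated $h^*$-polynomial.

Conversely, let $\widetilde M\subseteq M\oplus\Z$ be generated by the lattice
points of $\Delta\times\{1\}$. By the facts in Section~\ref{sec:known}, $\Delta$
has $h^*$-polynomial $1+at$ with respect to $\widetilde M$ and is a Lawrence
prism. So $\widetilde M$ has a basis $p_1,\dots,p_d,v$ such that the lattice
points are the $p_s+jv$ with $0\le j\le h_s$. Let $h_s>0$ exactly for $s\le m$;
then $m\ge2$. Write the elements of $Q=(M\oplus\Z)/\widetilde M\ne0$ as
$\sum\lambda_sp_s+\tau v$, with $\lambda_s,\tau\in\widehat Q$. If the vertices of
a simplex in $\Delta$ form a basis of $\widetilde M$, its group is $Q$. This group
has no element of age $1$, so it has constant age $l$ by monotonicity.

Choose unit steps in two segments and a lattice point in every other segment.
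After renumbering and shifting the $p_s$ by multiples of $v$, these points are
$p_1,p_1+v,p_2,p_2+v,p_3,\dots,p_d$. Call their convex hull $\Pi$. Omitting
$p_2+v$, $p_1+v$ or $p_2$ gives three simplices. Their columns are
$\lambda_3,\dots,\lambda_d$ together with
\[
(\lambda_1-\tau,\ \tau,\ \lambda_2),\qquad(\lambda_1,\ \lambda_2-\tau,\ \tau),
\qquad(\lambda_2,\ \tau-\lambda_2,\ \lambda_1+\lambda_2-\tau),
\]
respectively. Suppose $\lambda_1-\tau$ vanishes at a nonzero element of $Q$. Then
the box point of this coset lies over the common facet of two simplices that
triangulate $\Pi$. The coset contributes $2t^l-t^l(1-t)$ to $h^*_\Pi$, so
$h^*_{l+1}(\Pi)>0$, contrary to monotonicity. Hence $\lambda_1-\tau$ is injective,
and so is $\lambda_2-\tau$. In particular $Q$ is cyclic.

The three triples have the same age function, so they differ by exchanges.
Comparing the first two gives $\tau=0$, $\tau=\lambda_1+\lambda_2$ or
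$\lambda_1=\lambda_2$. In the first two cases, counting zero entries in the first
and third triples gives $\tau=\lambda_1+\lambda_2=0$. If
$\lambda_1=\lambda_2\ne0$, the first and third triples give $2(\lambda_1-\tau)=0$.
Then $|Q|=2$, and again $\tau=\lambda_1+\lambda_2=0$. So for every choice of $\Pi$,
\[
\text{either}\quad\lambda_1=\lambda_2=0,\qquad\text{or}\quad
\tau=0\ \text{ and }\ \lambda_1=-\lambda_2\ne0 .
\]
If the second alternative occurs once, then $\lambda_s\ne0$ for all $s\le m$, and
it occurs always. Shifting $p_s$ by $v$ changes $\tau$ by $-\lambda_s$, so this
forces $m=2$ and $h_1=h_2=1$. Interchanging the two directions of the square then
gives the first alternative.

So we may assume that $\lambda_1=\dots=\lambda_m=0$ and that $\tau$ is injective.
The other $\lambda_s$ are nonzero because $\Delta$ is not a pyramid. By
Theorem~\ref{thm:BH} they form $l-1$ opposite pairs of injective characters. The
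corresponding pairs of points $p_s$ give the segments $[0,e_2],\dots,[0,e_l]$.
\end{proof}

\section{Subgroups of constant age in the case $l=2k$}\label{sec:const}

From now on $\Lambda$ is admissible with ages in $\{0,k,2k\}$, and $f=\alpha/k$.
The \emph{mass} of a set $I$ of coordinates is $\mass I=|I|/k$. We say that $x$
\emph{meets} $I$ if $\supp x\cap I\ne\emptyset$. The \emph{carry set} of $x$ and
$y$ is $\car(x,y)=\{i:x_i+y_i\ge1\}$. We have
\[
\mass{\car(x,y)}=f(x)+f(y)-f(x+y),\qquad \mass{\supp x}=f(x)+f(-x).
\]
In particular, carry sets have integral mass. Put
\[
A=f^{-1}(1),\qquad B=f^{-1}(2),\qquad E=\{x\in A:-x\in A\},\qquad T=A\setminus E.
\]
Supports have mass $2$ on $E$ and mass $3$ on $T$. The following facts are
immediate.
\begin{enumerate}[(P1)]
\item Let $x,y\in A$ and $x+y\ne0$. Either $\car(x,y)=\emptyset$ and $x+y\in B$,
or $\mass{\car(x,y)}=1$ and $x+y\in A$.
\item If the supports of $x,y\in\Lambda$ intersect, the intersection has mass at
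least $1$. Indeed, it equals $\car(x,y)\cup\car(-x,-y)$.
\item Let $z\ne0$ be a multiple of $x\in A$. Then $z$ or $-z$ lies in $A$. If
$x\in E$ or $\supp z\ne\supp x$, then $z\in E$. In particular, for $x\in E$ the
group $\gen x$ has constant age and its nonzero elements have the same support.
\end{enumerate}
A \emph{level set} of $x$ is a nonempty set $\{i:x_i=\theta\}$ with $\theta\ne0$.
We call $x$ \emph{regular} if its level sets have integral mass. By the Triangle
Theorem, which we assume until Section~\ref{sec:triangle}, all elements of $T$ are
regular. The values of a regular $x\in A$, counted by mass, are two or three
positive numbers with sum $1$. Hence:
\begin{enumerate}
\item[(P4)] If $x\in A$ is regular and $x_i\ne x_j$, then $x_i+x_j\le1$, and
equality implies $x\in E$.
\end{enumerate}

\begin{lem}\label{lem:EE}
Let $x,y\in E$ have intersecting supports. Then $\gen{x,y}$ has constant age, or
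its nonzero columns are $k$ copies of three characters.
\end{lem}

\begin{proof}
Put $O=\supp x\cap\supp y$. Suppose $x'+y'\in B$ with $x'\in\gen x$ and
$y'\in\gen y$. Then $x',y'\ne0$ and $\car(x',y')=\emptyset$, so
$\car(-x',-y')=O$. By (P1), $\mass O=1$. The supports of $x$ and $y$ therefore
differ, and $\gen{x,y}=\gen x\oplus\gen y$.

Every carry set between $\gen x$ and $\gen y$ is empty or equal to $O$. Fix
$i\in O$, and define characters by $\xi(x'+y')=x'_i$ and $\eta(x'+y')=y'_i$. Then
$f=\{\xi+\eta\}+\{-\xi\}+\{-\eta\}$ on $\gen{x,y}$. Now apply
Corollary~\ref{cor:unique}(a).
\end{proof}

A subgroup $H$ of constant age $k$ is \emph{fractional} if the multiplicity of one
of its nonzero columns is not divisible by $k$. By Theorem~\ref{thm:BH}, this
means that $H$ is generated by one irregular element, of order at least $5$, or
that $H\cong\F_p^r$ with $r\ge2$ and $|H|\ge8$. A subgroup of constant age that
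contains a fractional one is itself fractional.

\begin{prop}\label{prop:fractional}
Let $\Lambda$ be generated by $A$, and let $B\ne\emptyset$. Let $H$ be a maximal
fractional subgroup, $e$ its exponent and $F$ its support. Assume that $e\ge3$ or
that no element of $T$ meets $F$. Then $\Lambda$ is of type {\rm(2)} or {\rm(3)}.
\end{prop}

\begin{proof}
If $u\in A$ and $v\in B$ lie in the same coset of $H$, then
$\car(u,v-u)=\emptyset$ by (P1). So
\begin{equation}\label{eq:monotone}
u_i\le v_i\quad\text{for all }i.
\end{equation}

\emph{Step 1: every coset other than $H$ has at most one element in $A$ or at most
one element in $B$.}

Let $H$ be cyclic. For $i\in F$, let $g_i$ be the generator whose $i$th coordinate
is $1/e$. Ordered by the $i$th coordinate, a coset is an arithmetic progression
with difference $g_i$. By \eqref{eq:monotone}, its elements in $B$ form a final
segment. By irregularity there are $i,j\in F$ with $g_i\ne\pm g_j$. But a subset of
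$\Z/e$ of size between $2$ and $e-2$ is a progression for at most one pair $\pm g$
of generators.

Let $H\cong\F_p^r$. Suppose that a coset contains two elements of $A$ with
difference $y$ and two elements of $B$ with difference $y'$. By
Theorem~\ref{thm:BH} there are columns $i,j\in F$, not proportional on $H$, with
$y_i\ne0\ne y'_j$. By \eqref{eq:monotone}, one of the hyperplanes of the coset on
which the $i$th coordinate is constant lies in $A$. Likewise one such hyperplane
for $j$ lies in $B$. These hyperplanes intersect, a contradiction.

\emph{Step 2: the cosets with at most one element in $B$ form a subgroup $G$.}

We sum over cosets, as Tsuchiya \cite{Tsu26} does for weights. Put
$\sigma(z)=\sum_{y\in H}f(z+y)-(|H|-1)$. Summing each coordinate separately gives
\begin{equation}\label{eq:sigma}
k\,\sigma(z)=|H|\sum_{i\notin F}z_i+\frac{|H|}{e}\sum_{i\in F}\{ez_i\}.
\end{equation}
So $\sigma$ is subadditive. It vanishes on $H$ and equals $1+|B\cap(z+H)|$
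elsewhere. By Step~1, either $\sigma(z)\le2$ or $\sigma(z)\ge|H|\ge5$. Hence
$G=\{z:\sigma(z)\le2\}$ is closed under addition.

\emph{Step 3: $G=H$, or $G$ is of type {\rm(3)}, has exponent $e$, and satisfies
$\mass{\supp G\setminus F}<1$.}

Let $H$ be cyclic and $z\in G\setminus H$. Each of the cosets $\pm z+H$ has at most
one element in $B$. So $z+H$ has at least three elements in $E$, and one of them,
say $x$, meets $F$. Since $H$ has an irregular generator, Lemma~\ref{lem:EE} shows
that $\gen{x,H}$ has constant age. This contradicts maximality, so $G=H$.

Let $H\cong\F_p^r$. For $z\in G$, formula \eqref{eq:sigma} gives
$f(pz)\le p\sigma(z)/|H|\le2/3$. So $pG=0$. If $G\cap B=\emptyset$, then $G=H$ by
maximality. Otherwise let $z\in G\cap B$. By \eqref{eq:monotone}, $z_i=(p-1)/p$ for
all $i\in F$. By \eqref{eq:sigma}, $\mass{\supp z\setminus F}\le2p/|H|\le2/3$. The
difference of two such elements has support of mass at most $4/3$, so it is zero.
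Thus $G\cap B=\{z\}$. If $p\ge5$, then $2z\in E$, and $z\in E$ by (P3). So
$p\in\{2,3\}$.

Now spread the mass $2p/(p-1)$ evenly over the characters $\chi$ of $G$ with
$\chi(z)=(p-1)/p$. The resulting function $\alpha_m/k$ equals $2$ at $z$ and $1$ at
all other nonzero elements, so it is $f$. For characters of order $2$ or $3$, the
numbers $D_\chi$ and $n_C$ determine the multiplicities. So $G$ is of type (3) by
Theorem~\ref{thm:terminal}. Its support is $\supp z$, which gives the last
assertion.

\emph{Step 4: no element of $A\setminus G$ meets $F$.}

An element $z\in A\setminus G$ is the only element of $A$ in its coset. By
\eqref{eq:monotone},
\begin{equation}\label{eq:small}
z_i<1/e\qquad(z\in A\setminus G,\ i\in F).
\end{equation}
Suppose that $x\in A\setminus G$ meets $F$. Then \eqref{eq:small} cannot hold for
both $x$ and $-x$. So $x\in T$ and $e\ge3$.

We claim that $O=\supp x\cap F$ has mass greater than $1$. If $H$ is not cyclic,
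then for every nonzero $y\in H$ we have $\car(x,y)=\emptyset$, and so
\[
\mass{\supp x\cap\supp y}=\mass{\car(-x,-y)}=3-f(-x-y)\ge1.
\]
Choosing $y$ to vanish at some point of $O$ proves the claim. If $H$ is cyclic, fix
$i\in O$. By (P3), $x$ has a multiple $x'\in A$ with $x'_i\in[1/3,2/3]$. By
\eqref{eq:small}, $x'\in G=H$. So $O=F$ has mass $2$.

Divide $\supp x$ into three sets of mass $1$ on which $x$ is constant. By the
claim, two of them intersect $F$. Write $z_1,z_2$ for the values of $z\in\gen x$ on
these two sets. If $0<z_1+z_2\le1$, then $z\in A$. Choose
$z\in\gen x\cap(A\setminus G)$ with $z_1+z_2$ maximal. By \eqref{eq:small},
$z_1,z_2<1/e$.

Suppose $2z\notin G$. Then $2z\in B$ by maximality, and $-2z\in A\setminus G$ has
the value $1-2z_1>1/e$, contrary to \eqref{eq:small}. So $2z\in G$, and
$z_1,z_2\in\{0,1/(2e)\}$. But then $3z\notin G$ and $3z_1+3z_2\le1$, so
$3z\in A\setminus G$. This contradicts maximality.

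\emph{Conclusion.} By (P2) and Steps 3 and 4, no element of $A\setminus G$ meets
$\supp G$. So $\Lambda$ is the join of $G$ and $\gen{A\setminus G}$. Ages add in a
join. If the second factor is nonzero, both factors therefore have constant age
$k$, which is type (2). Otherwise $\Lambda=G$ is of type (3), since $B\ne\emptyset$.
\end{proof}

\section{Proof of the Main Theorem for $l=2k$}\label{sec:proof}

The assertions about $\Lambda\ne\Lambda'$ follow from
Proposition~\ref{prop:quotient}, Corollary~\ref{cor:unique} and
Remark~\ref{rem:test}. So assume that $\Lambda$ is generated by $A$ and that
$B\ne\emptyset$. By Proposition~\ref{prop:fractional}, we may also assume that
there is no fractional subgroup of exponent at least $3$. Then all elements of $A$
are regular, and:
\begin{enumerate}
\item[(P5)] If $x,y\in E$, then $x$ is constant on every level set of $y$ of
mass $1$.
\end{enumerate}
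Indeed, such a level set exists only if $y$ has order at least $3$. If the supports
intersect, Lemma~\ref{lem:EE} then shows that all nonzero columns of $\gen{x,y}$
have multiplicities divisible by $k$.

\begin{lem}\label{lem:top}
Every level set $J$ of mass $1$ of an element $x\in A$ equals
$\{i:z_i\ge1/2\}$ for some multiple $z\in A$ of $x$.
\end{lem}

\begin{proof}
For $x\in E$ of order $N\ge3$, take the multiple with value $1-1/N$ on $J$. Let
$x\in T$, and let $\chi_1,\chi_2,\chi_3$ be the three columns of $\gen x$, with
$\chi_1\ne\chi_2,\chi_3$ belonging to $J$. Write $z_1,z_2,z_3$ for their values.
Suppose that the required multiple does not exist. Then every $z\in\gen x\cap A$
with $z_1\ge1/2$ has order $2$. By (P3), $z\in B$ for $z_1>1/2$, and $z\in A$ for
$0<z_1\le1/2$.

If $\chi_1$ is injective, this says $f=2\{\chi_1\}+\{-2\chi_1\}$. By
Corollary~\ref{cor:unique}(a), $\chi_1$ is then a repeated column, a contradiction.

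Otherwise $1/2$ is not a value of $\chi_1$, since a cyclic group has at most one
element of order $2$. So there is $z$ with $1/3\le z_1<1/2$. Adding an element of
$\ker\chi_1$, on which $\chi_2$ is injective, we may assume $z_2\ge1/2$. Then
$2z\in A$ by (P1), and its first value is at least $2/3$. This is again a
contradiction.
\end{proof}

A \emph{class} is a maximal set of coordinates with equal columns. Level sets and
carry sets are unions of classes.

\begin{lem}\label{lem:rigid}
Every level set of mass $1$ of an element of $A$ is a class.
\end{lem}

\begin{proof}
Call a pair $(y,I)$ \emph{bad} if $I$ is a level set of mass $1$ of $y\in A$ and
some element of $A$ is not constant on $I$. Suppose that bad pairs exist. Choose one
for which the value $u$ of $y$ on $I$ is maximal, with $y\in T$ if possible. By
Lemma~\ref{lem:top}, $u\ge1/2$. Put $\delta=1-u$.

\emph{Step 1: for every $x\in A$, the integer $\lfloor x_i/\delta\rfloor$ is
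constant on $I$.}

Let $x$ be nonconstant on $I$, with $x_i\ge\delta$ for some $i\in I$. Then
$\car(x,y)$ contains $i$ and has mass $1$. Suppose it contains some $j\notin I$. By
(P4), $y_j\le\delta$. So $x_j\ge u$ and $x_i+x_j\ge1$. There are two cases.
\begin{itemize}
\item If $x_j>u$, then $x_i=x_j$ by (P4).
\item If $x_j=u$, then $y_j=\delta$, so $y\in E$ and $u>1/2$. Now $x\in T$ by (P5),
and again $x_i=x_j$ by (P4).
\end{itemize}
In both cases the level set of $x$ through $i$ and $j$ has value greater than $1/2$,
hence mass $1$, and $y$ is not constant on it. This bad pair contradicts the choice
of $(y,I)$. So $\car(x,y)=I$. Then $x+y\in A$ equals $x-\delta$ on $I$, and
induction proves Step 1.

From now on, fix $x\in A$ that is not constant on $I$.

\emph{Step 2: $x$ takes only one nonzero value on $I$.}

Otherwise take $i,j\in I\cap\supp x$ with $x_i\ne x_j$. Choose $z\in\gen x$ with
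$\rho=|z_i-z_j|$ maximal. We may assume $z\in A$: if $z\in B$, then $z$ has the same
support as $x$, and $-z\in A$ gives the same difference. Say $z_i>z_j$. Comparison
with $2z$ shows that $z_i\ge1/2>z_j$ and $|2\rho-1|\le\rho$. So $\rho\ge1/3$, and
$z_j\le(1-\rho)/2\le1/3$ by (P4). Since $z_i\ge\delta$, Step 1 gives
$z_j\ge\delta$. Hence $\rho\ge\delta$, which contradicts Step 1.

\emph{Step 3: the contradiction.}

By Step 2, $x$ vanishes on part of $I$. By Step 1, all multiples of $x$ in $A$ are
smaller than $\delta\le1/2$ on $I$. Let $S$ be the level set of $x$ containing
$I\cap\supp x$. By Lemma~\ref{lem:top}, $\mass S\ge2$. So $x\in T$ has values
$(\theta,\theta,1-2\theta)$. Every multiple whose value on $S$ is in $(0,1/2]$ lies
in $A$, so $x$ has odd order $N$. Replacing $x$ by a multiple, we may assume
$\theta=(N-1)/(2N)\ge1/3$. Then $u<1-\theta\le2/3$.

If $N=3$, then $S=\supp x$. If $N\ge5$, some multiple of $x$ in $A$ has the value
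$1-2/N\ge1-\theta>u$ on $\supp x\setminus S$. By the maximality of $u$, the element
$y$ is then constant on that set. Now $\car(-x,y)=\{i\in\supp x:y_i\ge x_i\}$ has
integral mass. So in both cases $\{i\in S:y_i\ge\theta\}$ has integral mass.

This set contains $I\cap S$, whose mass lies strictly between $0$ and $1$. Hence $y$
has another level set $I'$, with value $u'\ge\theta$, such that $\mass{I'\cap S}$ is
not an integer. Since $u\ge1/2$ and $u'\ge1/3$, we have $\mass{I'}=1$ and $u'<1/2$.
So $x$ is not constant on $I'$. But $2y\in A$ has the value $2u'\ge2/3>u$ on $I'$,
which contradicts the choice of $u$.
\end{proof}

\begin{proof}[End of the proof of the Main Theorem]
If all classes have integral mass, $\Lambda$ is of type (1). Otherwise let $W$ be
the union of the classes of nonintegral mass. Level sets and carry sets intersect
$W$ in sets of integral mass.

Let $A_W$ be the set of elements of $A$ that meet $W$. Put $E_W=A_W\cap E$,
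$T_W=A_W\cap T$ and $S_x=\supp x\cap W$. By Lemma~\ref{lem:rigid}, level sets of
mass $1$ are disjoint from $W$. So elements of $E_W$ have order $2$, elements of
$T_W$ have values $(\theta,\theta,1-2\theta)$, and each $x\in A_W$ is constant on
$S_x$ with value at most $1/2$. If this value is no larger for $x$ than for $y$,
then $S_x\cap S_y=\car(-x,y)\cap W$. Hence $\mass{S_x\cap S_y}$ is always an
integer. Moreover:
\begin{enumerate}
\item[(P6)] If $I\subseteq W$ is a union of classes and $\mass I=1$, then
$0<\mass{I\cap S_z}<1$ for some $z\in A_W$.
\end{enumerate}
Otherwise $I$ would be a class of integral mass. In particular $\mass{S_x}\ge2$ for
all $x\in A_W$, and elements of $E_W$ are supported in $W$.

\emph{Case 1: $T_W=\emptyset$.} Take $x\in E_W$. Since $S_x$ is not a class, there is
$y\in E_W$ with $\mass{S_x\cap S_y}=1$, and then $x+y\in E_W$. By (P6) there is
$z\in E_W$ such that $s=\mass{S_x\cap S_y\cap S_z}$ lies in $(0,1)$. The set $S_z$
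intersects $S_x$ and $S_y$ in mass $1$, and $S_{x+y}$ in mass $2-2s$. So $s=1/2$,
and $\gen{x,y,z}\cong\F_2^3$ has constant age.

Let $H$ be a maximal fractional subgroup containing this group. By
Theorem~\ref{thm:BH}, every nonzero element of $H$ meets $S_x$, so it lies in $E_W$.
Thus $\supp H\subseteq W$, and Proposition~\ref{prop:fractional} shows that
$\Lambda$ is of type (2) or (3).

\emph{Case 2: $T_W\ne\emptyset$.} Let $x,y\in T_W$ and $z\in A_W$, with values
$\theta,\theta',\theta''$ on $W$. Passing to other generators of $\gen x$ and
$\gen y$, we may assume $\theta,\theta'\le1/3$. Then
\begin{align*}
\car(x+y,z)\cap W&=S_x\cap S_y\cap S_z&&\text{if }\theta+\theta'+\theta''\ge1,\\
\car(-x-y,-z)\cap W&=(S_x\cup S_y)\cap S_z&&\text{if }\theta+\theta'+\theta''<1.
\end{align*}
In both cases $\mass{S_x\cap S_y\cap S_z}$ is an integer. By (P6), none of
$S_x\cap S_y$, $S_x\setminus S_y$ and $S_y\setminus S_x$ has mass $1$. Also
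$S_x\cap S_y\ne\emptyset$, since otherwise $f(-x-y)\ge8/3$. As $S_x$ and $S_y$ have
mass at most $3$, they are equal. Write $S$ for this common set, and fix $x\in T_W$.

Every $y\in A$ meets $\supp x$, since otherwise $f(y-x)=3$. Let $z\in E_W$. If
$\mass S=3$, then $x$ equals $1/3$ on $S$, and $S_z\subseteq S$ is impossible.
Indeed, $2x+z\in A$ would have values $(\frac16,\frac16,\frac23)$, and hence a level
set of mass $1$ inside $W$. So either $\mass{S_z\cap S}=1$, or $S_z=S$. Call $z$
\emph{split} in the first case. There is at most one nonsplit element. Split
elements exist because $S$ is not a class.

Two split elements $z,z'$ cannot have disjoint supports, since then $f(x+z+z')=3$.
It follows that $E_W\cup\{0\}$ is a binary group of constant age. Let
$H\cong\F_2^r$ be a complement in it to the nonsplit element, or the whole group if
there is none. Then $H$ is a code of constant weight $k$ on $S$, and also on
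$W\setminus S$. By Bonisoli's theorem, each nonzero linear form on $H$ occurs
$k/2^{r-1}$ times on each of these two sets.

If $\mass S=3$, then $T_W=\{x\}$ and $A=A_W$. In this case we shrink $S$ to a subset
of mass $2$ that still contains $S\cap\supp H$. So in all cases $\mass S=2$, and the
zero form also occurs $k/2^{r-1}$ times on $S$.

Let $\Gamma$ be generated by the elements of $A$ other than the split ones. Then
$\Lambda=\Gamma\oplus H$. The group $\Gamma$ has a single column $\chi$ on $S$ and
vanishes on $\supp H\setminus S$. The remaining coordinates are those outside $W$,
or those just removed from $S$. On them $H$ vanishes, and the columns are $k$ copies
of nonzero characters $\psi_1,\dots,\psi_m$ of $\Gamma$. For $w\in\Gamma$ and
$0\ne z\in H$, the identity $\{c\}+\{c+\frac12\}=\{2c\}+\frac12$ gives
\begin{equation}\label{eq:type4}
f(w+z)=1+\{2\chi(w)\}+\sum_j\{\psi_j(w)\}.
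\end{equation}
So the list $(2\chi,\psi_1,\dots,\psi_m)$ has ages $0$ and $1$ only, and $2\chi\ne0$.
By Theorem~\ref{thm:BH} with $k=1$, it is $(2\chi,-2\chi)$ or it consists of the
three nonzero characters of a quotient $\F_2^2$. These are the two possibilities for
$\Gamma$ in (4). Finally $r\ge2$, since for $r=1$ all classes would have integral
mass. So $\Lambda$ is of type (4).

Conversely, the groups (1) and (2) clearly have nonzero ages $k$ and $2k$. For (3)
this was checked in Step 3 of Proposition~\ref{prop:fractional}. For (4) it follows
from \eqref{eq:type4}, since both groups $\Gamma$ have degree two.
\end{proof}

\begin{proof}[Proof of the Corollary]
For $k=1$ the bound is Treutlein's, so let $k\ge2$. If $\Lambda\ne\Lambda'$, then at
least half of $\Lambda$ lies in $B$, and $\vol(\Delta)\le2b$. Now let
$\Lambda=\Lambda'$.
\begin{itemize}
\item In type (1), Treutlein's bound applies to the simplex of degree two.
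\item In type (2), $a=a_1+a_2$ and $b=a_1a_2$ with $a_1,a_2\ge1$. So $a\le b+1$.
\item In type (3), $b=1$.
\item In type (4), \eqref{eq:type4} shows that $w+z\in B$ whenever $z\ne0$ and
$2\chi(w)\ne0$. So $\vol(\Delta)\le4b$.
\end{itemize}
As noted in \cite{Tsu26}, replicated triangles attain the volume $4(b+1)$. One may
take the triangle with vertices $(0,0)$, $(2,0)$ and $(0,2b+2)$.
\end{proof}

\section{Proof of the Triangle Theorem}\label{sec:triangle}

This section uses only (P1), (P3) and Sections~\ref{sec:known} and~\ref{sec:age}. We
may assume $\Lambda=\gen x$, so that $n=3k$ and $B=-T$. There is nothing to prove if
all columns are equal. Besides (P1) we need one more rule.
\begin{enumerate}
\item[(P7)] If $y,y'\in B$ and some coordinate is not in $\car(y,y')$, then
$y+y'\in B$.
\end{enumerate}
Indeed, in that case $f(y+y')=4-\mass{\car(y,y')}>1$.

\begin{lem}\label{lem:pair}
There are columns $\chi\ne\psi$ with trivial common kernel such that every element
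of $E$ is killed by $\chi$, $\psi$ or $\chi+\psi$.
\end{lem}

\begin{proof}
By (P3), $E\cup\{0\}$ is the union of the kernels of the columns. Each kernel is
cyclic, and its nonzero elements all have the same zero set, of mass $1$. If two
kernels share a nonzero element, their zero sets agree, so the kernels are equal.
Hence the distinct nonzero kernels $H_1,\dots,H_s$ have pairwise coprime orders.
Their zero sets $Z_1,\dots,Z_s$ are disjoint, so $s\le3$.

For $s=0$ take any two distinct columns. For $s=1$ take $\chi$ in $Z_1$ and $\psi$
outside $Z_1$. For $s\ge2$ take $\chi$ in $Z_1$ and $\psi$ in $Z_2$. It remains to
show that $\chi+\psi$ kills $H_3$ when $s=3$. We may number the kernels so that
$|H_3|<|H_2|$.

Let $0\ne u\in H_3$. For $y\in H_2$, the set $\car(u,y)$ is empty or equal to $Z_1$.
For $i\in Z_1$, the number of $y\in H_2$ with $u_i+y_i\ge1$ is
$\lfloor|H_2|u_i\rfloor$. So this number does not depend on $i\in Z_1$. Since
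$|H_3|u_i$ is an integer and $|H_3|<|H_2|$, the element $u$ is constant on $Z_1$. By
Theorem~\ref{thm:BH}, it takes the opposite value on $Z_2$.
\end{proof}

Let $\chi$ and $\psi$ be the first two columns. For $z\in\Lambda$ put
\[
h(z)=\{-z_1-z_2\},\qquad g(z)=z_1+z_2+h(z),\qquad P=\{z:g(z)=1\}.
\]
So $g$ is the age function of the list $(\chi,\psi,-\chi-\psi)$. For $z\ne0$ we have
$g(z)\in\{1,2\}$, and $z$ or $-z$ lies in $P$. We want to show that $f=g$. The key is
that points of $P$ decompose into lower points.

\begin{lem}\label{lem:decompose}
Let $u\in P$, and suppose that $Y=\{y\in\Lambda:0<h(y)<h(u)\}$ is not empty. Then
$u=y+y'$ with $y,y'\in P\cap Y$.
\end{lem}

\begin{proof}
Suppose first that some $y\in Y$ has $y_1\le u_1$ or $y_2\le u_2$. Then $y'=u-y\in Y$.
The addition of $y$ and $y'$ has no carry in $h$ and at most one carry in the other
two values. So $g(y)+g(y')\le2$, and we are done.

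Assume therefore that $y_1>u_1$ and $y_2>u_2$ for all $y\in Y$. Put $N=|\Lambda|$. The
points of $\R^2$ congruent modulo $\Z^2$ to some $(h(z),z_1)$ form a lattice $L$ of
covolume $1/N$. Choose $y\in Y$ with $y_1$ maximal, and write $h(y)=p/N$ and
$1-y_1=q/N$ with integers $p,q\ge1$. Consider the triangle with vertices
\[
(0,0),\qquad(h(u),u_1),\qquad(h(y),y_1-1).
\]
Any further point of $L$ in it would give an element of $Y$ whose first coordinate
lies in $[0,u_1]\cup(y_1,1)$. There is no such element. So the two nonzero vertices
form a basis of $L$, and $pu_1+qh(u)=1$. Since $u_1+u_2+h(u)=1$, this says
\begin{equation}\label{eq:det}
(p-1)u_1+(q-1)h(u)=u_2 .
\end{equation}
If $p=1$, then $y_2=(q-1)/N\le(q-1)h(u)=u_2$, contrary to our assumption. So $p\ge2$
and $u_1\le u_2$. By symmetry $u_1=u_2$, and this number is positive because $h(u)<1$.
Now \eqref{eq:det} gives $p=2$ and $q=1$, so $y_1=y_2=1-1/N$. As $u$ and $y$ generate
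$\Lambda$, we get $\chi=\psi$, a contradiction.
\end{proof}

\begin{proof}[Proof of the Triangle Theorem]
Let $K=\{z:h(z)=0\}$. Nonzero elements of $K$ satisfy $z_1+z_2=1$, so any two of them
have a carry in the first or second coordinate. By (P1), $(K\cap A)\cup\{0\}$ is a
subgroup. It contains $z$ or $-z$ for every $z\in K$, hence $K\subseteq A\cup\{0\}$. In
particular $K\ne\Lambda$, and $P'=P\setminus K$ is not empty.

We claim that $P'\subseteq A$ or $P'\subseteq B$. By Lemma~\ref{lem:decompose}, the
elements of $P'$ with the smallest value of $h$ have the smallest positive value of $h$
in $\Lambda$. Let $w\ne w'$ be two of them. Then $w=w'+y$ with $0\ne y\in K\subseteq
A\cup\{0\}$, and this sum has a carry in the first or second coordinate. By (P1),
$w'\in A$ implies $w\in A$. So these lowest elements all lie in $A$ or all lie in $B$.

Every other $u\in P'$ is a sum of two lower elements of $P'$, by
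Lemma~\ref{lem:decompose}. Exactly one of the first two coordinates carries in this sum.
By (P1) and (P7), $u$ lies in $A$ if both summands do, and in $B$ if both summands do.
The claim follows by induction on $h$.

Suppose $P'\subseteq B$. Take $w\in P'$ and $j\ge1$ with $jw\in P'$ and
$(j+1)w\notin P'$. Elements of $P'$ satisfy $z_1+z_2<1$, so the first two coordinates do
not both carry in the sum $jw+w$. By (P7), $(j+1)w\in B$. This element is neither in $K$
nor in $P'$, so its negative lies in $P'\subseteq B$. This contradicts $B=-T$. Hence
$P\subseteq A$.

Finally, let $g(z)=2$. Then $z_1$, $z_2$ and $h(z)$ are all nonzero, and
$-z\in P\subseteq A$. By Lemma~\ref{lem:pair}, $-z\notin E$, so $z\in B$. Thus $f=g$. The
characters $\chi$, $\psi$ and $-\chi-\psi$ are nonzero and have sum zero, so no two of
them are opposite. By Corollary~\ref{cor:unique}(a), the columns of $\Lambda$ are $k$
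copies of these three characters.
\end{proof}

\end{document}
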